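\documentclass[preprint,12pt]{elsarticle}

\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ii}{\mathrm{i}}
\journal{}

\begin{document}

\begin{frontmatter}

\title{Log-concavity of $q$-Narayana polynomials and Stanton's conjecture for large staircases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  The $q$-Narayana polynomials, which count Schr\"oder paths by level steps and area,
  are shown to have strictly log-concave coefficients in $q$,
  apart from a bounded number of coefficients of highest degree.
  As an application, Stanton's conjecture of 1990, that the partitions inside a staircase have unimodal rank numbers,
  is proved for all sufficiently large staircases.
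  The area polynomials of Schr\"oder paths are likewise unimodal from some order on.
  The proof is based on a local limit theorem for the area, with two derivatives,
  which holds throughout the range of the weight $q$.
\end{abstract}

\end{frontmatter}

\section{Introduction}
\label{sec:intro}

The {\em $q$-Narayana polynomials} are the generating polynomials
\begin{gather}
  N_n(t,q) = \sum_{P \in S_n} t^{\mathrm{level}(P)} q^{\mathrm{area}(P)}
\end{gather}
of the set $S_n$ of {\em Schr\"oder paths} from $(0,0)$ to $(2n,0)$.
These paths take up steps $(1,1)$, down steps $(1,-1)$ and level steps $(2,0)$, and stay weakly above the $x$-axis.
The two statistics, the number of level steps and the area under the path,
were studied by Bonin, Shapiro and Simion \cite{BSS}.

Kamioka \cite{Kam} realized the $N_n(t,q)$ as moments of Laurent biorthogonal polynomials.
He evaluated their Toeplitz determinants in a range of shifts where they factor,
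and so recovered the Aztec diamond theorem \cite{EKLP}.
Beyond that range the determinants count domino tilings of Aztec diamonds with a corner cut off,
and he points out that no general formula is known.
The simplest of these determinants is $N_n(t,q)$ itself.
In particular, $N_n(1,q)$ counts by rank the tilings of the truncated diamond that carries a single path.
In the absence of a formula, we ask for the shape of the sequence of coefficients.

Fix $t \ge 0$, and define positive numbers $c_n(m)$, $0 \le m \le M_n$, by
\begin{subequations}
\begin{align}
  N_n(t,q) &= \sum_{m} c_n(m) q^m, & M_n &= n^2 && \text{if $t>0$;} \\
  N_n(0,q) &= q^n \sum_{m} c_n(m) q^{2m}, & M_n &= \tbinom{n}{2} && \text{if $t=0$.}
\end{align}
\end{subequations}
For example,
\begin{align*}
  (c_3(m))_m &= (1,3,3,3,4,3,2,1,1,1) && \text{for $t=1$,} \\
  (c_5(m))_m &= (1,4,6,7,7,5,5,3,2,1,1) && \text{for $t=0$.}
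\end{align*}
For $t=0$ the $c_n(m)$ are the coefficients of the $q$-Catalan numbers of Carlitz and Riordan \cite{CR}.
Equivalently, $c_n(m)$ is the number of partitions of $M_n-m$ inside the staircase $(n-1,n-2,\ldots,1)$.

A sequence is {\em unimodal} if it first weakly increases and then weakly decreases.
By a theorem of Sylvester, the partitions inside a rectangle have unimodal rank numbers (see \cite{Pro}).
Stanton \cite{Sta} discovered that this fails inside $(8,8,4,4)$, and he conjectured that it holds inside every staircase.
The algebraic proofs for the rectangle rest on a symmetry which the staircase does not have.
A theorem of Bj\"orner and Ekedahl \cite{BE} implies that $c_n(m)$ weakly decreases for $m \ge M_n/2$,
but the peak lies at $m$ of order $n^{3/2}$.
Near the peak the coefficients follow the law of the area of the Brownian excursion,
also in the local sense \cite{Tak,DKW}.
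Such limit theorems do not compare consecutive coefficients.
As far as we know, the conjecture has not been proved for infinitely many $n$.

The aim of this paper is to prove the following stronger property.

\begin{thm} \label{thm:main}
  For every $t \ge 0$ there is a constant $K$ such that
  \begin{gather} \label{eq:lc}
    c_n(m)^2 > c_n(m-1)\, c_n(m+1)
  \end{gather}
  for all $n$ and all $0 < m < M_n - K$.
\end{thm}

\begin{cor} \label{cor:main}
  The following statements hold for all sufficiently large $n$.
  \begin{enumerate}
  \item[(i)] For $t=0$ the sequence $c_n(m)$ is unimodal, as conjectured by Stanton.
    It is log-concave at every $0<m<M_n-25$, and it is not log-concave at $m=M_n-25$.
  \item[(ii)] For fixed $t>0$ the sequence $c_n(m)$ is unimodal if and only if $t=1$.
  \end{enumerate}
\end{cor}

The threshold for $n$ is not effective, so finitely many staircases remain undecided.

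Inequality \eqref{eq:lc} is unchanged when $c_n(m)$ is multiplied by a geometric sequence.
We may therefore choose $q$ so that $m$ is a typical area, and then apply a local limit theorem.
This device is classical for sums of independent variables \cite{OR},
and Melczer, Panova and Pemantle \cite{MPP} used it for partitions inside a rectangle.
Here the $x$-axis acts as a wall and destroys independence.
Depending on $q$, the path is pinned to the wall, hovers above it, resembles an excursion, or leaves it altogether.
We prove one Fourier estimate that covers all the regimes with $q \to 1$.
In each regime it then suffices to find a weak limit whose density is strictly log-concave.

Section \ref{sec:walks} describes Schr\"oder paths as conditioned random walks,
and Section \ref{sec:criterion} reduces \eqref{eq:lc} to two properties of the area.
Section \ref{sec:ends} treats $q$ bounded away from $1$.
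For $q \to 1$, the two properties are established in Sections \ref{sec:fourier} and \ref{sec:limits}.
The proofs of Theorem \ref{thm:main} and Corollary \ref{cor:main} are completed in Section \ref{sec:proof},
and Section \ref{sec:remarks} lists some remaining questions.

\section{Schr\"oder paths and random walks}
\label{sec:walks}

In Section \ref{sec:walks}, we set up the probability measures and collect three tools.
We write $\eps = \log q$.
The letters $c$ and $C$ denote positive constants independent of $n$.
Level steps are forbidden when $t=0$.

\subsection{Heights and bridges}

A {\em free path} runs from $(0,0)$ to $(2n,0)$ with the same steps as a Schr\"oder path, but it may go below the axis.
Exactly $n$ of its steps are not down steps.
Let the $i$-th of them begin at height $a_i$ and end at height $b_i$, and put $b_0=a_{n+1}=0$.
Set $u_0=0$ and
\begin{gather*}
  u_i = b_i - a_i \in \{0,1\}, \qquad g_i = b_i - a_{i+1} \ge 0, \qquad \delta_i = u_i - g_i,
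\end{gather*}
so that $a_{i+1} = \delta_0+\cdots+\delta_i$.
Pairing each up step with a down step at the same height, we find that the signed area is
\begin{gather} \label{eq:area}
  X = \sum_{i=1}^{n} (a_i+b_i) = \sum_{i=0}^{n} \bigl( 2(n-i)\delta_i + u_i \bigr).
\end{gather}
Let $\FF$ be the probability measure on free paths proportional to $t^{\mathrm{level}} q^{X}$.
A free path is a Schr\"oder path if and only if all $a_i \ge 0$.
Let $\PP$ be $\FF$ conditioned on this event.

Given $a_i=y$ and $a_j=y'$, the part of the path between them is independent of the rest.
We call it a {\em bridge} of length $j-i$ from $y$ to $y'$, and its area is $\sum_{i \le l<j}(a_l+b_l)$.
A bridge has {\em floor} $y_0$ if it is conditioned on all $a_l \ge y_0$.

\begin{lem} \label{lem:mono}
  Under $\PP$, under $\FF$ and in any bridge, the heights $a_l$, $b_l$ are associated;
  that is, increasing functions of them are nonnegatively correlated.
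  Their law increases stochastically with $\eps$, with the end heights and with the floor.
\end{lem}

\begin{proof}
  The constraints on the heights are preserved by coordinatewise maxima and minima,
  and the logarithm of the weight is linear in the heights.
  The FKG and Holley inequalities \cite{FKG,Hol} apply.
\end{proof}

\subsection{Independent steps}

For $0<x<1$ let $\nu_x$ be the law of an independent pair $(u,g)$ with
\begin{gather*}
  \Pr(u=1) = \frac{q}{q+tx}, \qquad \Pr(g=j) = (1-x)x^j.
\end{gather*}
The mean $\mu(x)$ of $\delta=u-g$ decreases from $1$ to $-\infty$.
For $q$ near $1$, the variance of $\delta$ is of order $x/(1-x)^2$.

By \eqref{eq:area}, $\FF$ is the law of independent pairs $(u_i,g_i)$ with laws $\nu_{x_i}$,
\begin{gather} \label{eq:xi}
  x_i = x\, q^{-2(n-i)},
\end{gather}
conditioned on $\sum \delta_i = 0$, except that $u_0=0$.
A bridge without floor has the same description, with $n-i$ replaced by $j-1-l$ and the sum conditioned to be $y'-y$.
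The parameter $x$ is arbitrary, as long as all $x_i<1$.
We always choose it so that the prescribed value of the sum is its mean.

\begin{lem} \label{lem:cond}
  Let the sum $S$ of such independent steps have integer mean $\bar S$ and variance $V \to \infty$.
  Then $\Pr(S=\bar S) \ge c/\sqrt V$.
  Let $I$ be a set of indices, and compare the law of the steps in $I$ given $S=\bar S$ with their unconditioned law.
  \begin{enumerate}
  \item[(i)] If the steps outside $I$ have total variance at least $cV$, the density is bounded.
  \item[(ii)] If the steps in $I$ have total variance $o(V)$, the total variation distance tends to $0$.
  \end{enumerate}
\end{lem}

\begin{proof}
  Any sum of the $\delta_i$ has a log-concave mass function $p$.
  A log-concave mass function of large variance $v$ is at most $C/\sqrt v$ everywhere,
  and at least $c/\sqrt v$ within distance $c\sqrt v$ of its mean.
  By concavity, $\log p$ is then $C/\sqrt v$-Lipschitz within half that distance.
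  The density in question is $p(\bar S-S_I)/\Pr(S=\bar S)$,
  where $S_I$ is the sum over $I$ and $p$ belongs to the other steps.
  Both claims follow.
\end{proof}

For $q=1$, let $x_\circ$ be the zero of $\mu$, and let $\sigma^2$ be the variance of $\delta$ under $\nu_{x_\circ}$.
We call the resulting aperiodic walk the {\em centered walk}.
The probability that it stays nonnegative and is at $0$ after $\ell$ steps is of order $\ell^{-3/2}$.

\begin{lem} \label{lem:ip}
  Consider bridges of length $\ell \to \infty$ with floor $0$ such that
  $y/\sqrt\ell \to \alpha$, $y'/\sqrt\ell \to \alpha'$ and $\eps\ell^{3/2} \to \gamma$, all limits being finite.
  Scale time by $\ell$ and heights by $\sqrt\ell$.
  Then the bridge converges in law to a Brownian bridge $B$ of variance $\sigma^2$ from $\alpha$ to $\alpha'$,
  conditioned to stay positive and reweighted by $\exp(2\gamma\int_0^1 B)$.
  The area divided by $\ell^{3/2}$ converges jointly to $2\int_0^1 B$.
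  For every $\beta$, the expectation of $\exp(\beta \max_l a_l/\sqrt\ell)$ stays bounded.
\end{lem}

\begin{proof}
  For $\eps=0$ the convergence is the invariance principle of Caravenna and Chaumont \cite{CC}.
  It holds for all $\alpha,\alpha' \ge 0$, and the limit for $\alpha=\alpha'=0$ is the Brownian excursion.

  To bound the exponential moment for $\eps=0$, raise both ends to $\lceil C\sqrt\ell\,\rceil$ by Lemma \ref{lem:mono}.
  The bridge without floor then respects the floor with probability bounded below.
  On each of its halves, Lemma \ref{lem:cond}(i) and Doob's inequality give the bound.

  For general $\eps$ the extra weight is $\exp(2\eps\sum a_l + o(1))$, which is uniformly integrable by this bound.
\end{proof}

\section{A criterion for log-concavity}
\label{sec:criterion}

In Section \ref{sec:criterion}, we show how \eqref{eq:lc} follows from a limit law.
Put $d=1$ and $Z=X$ if $t>0$, and put $d=2$ and $Z=(X-n)/2$ if $t=0$.
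Then $\PP(Z=m)$ is proportional to $c_n(m)q^{dm}$.

We call a sequence of pairs $(n,q)$ {\em regular} if there are scales $s \to \infty$ and centers $z$ with two properties.
\begin{enumerate}
\item[(R1)] $(Z-z)/s$ converges in law to a log-concave density $f$, and $(\log f)''<0$ wherever $f>0$.
\item[(R2)] $|\EE\, e^{\ii\theta Z}| \le C\exp(-c\,(s|\theta|)^{2/3})$ for $|\theta| \le \pi$.
\end{enumerate}
Note that (R2) forces any limit density to be smooth.

\begin{lem} \label{lem:crit}
  Along a regular sequence, let the integers $m$ satisfy $\PP(Z \le m) = 1/2$.
  Then \eqref{eq:lc} holds for all large $n$.
\end{lem}

\begin{proof}
  The ratio $(m-z)/s$ tends to the median $y$ of $f$, and $f(y)>0$.
  Write $p_j = \PP(Z=m+j)$, so that
  \begin{gather*}
    s\,p_j = \frac{1}{2\pi}\int_{-\pi s}^{\pi s} e^{-\ii j\theta/s}\, \EE\, e^{\ii\theta(Z-m)/s}\, d\theta.
  \end{gather*}
  By dominated convergence,
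  \begin{gather*}
    s\,p_0 \to f(y), \qquad \pm s^2(p_{\pm1}-p_0) \to f'(y), \qquad s^3(p_1-2p_0+p_{-1}) \to f''(y).
  \end{gather*}
  Now
  \begin{gather*}
    p_0^2 - p_1p_{-1} = (p_1-p_0)(p_0-p_{-1}) - p_0(p_1-2p_0+p_{-1}).
  \end{gather*}
  Hence $s^4(p_0^2-p_1p_{-1})$ tends to $f'(y)^2-f(y)f''(y)>0$.
\end{proof}

\section{Weights bounded away from unity}
\label{sec:ends}

In Section \ref{sec:ends}, we use generating functions to treat the two ends of the sequence $c_n(m)$.

\begin{lem} \label{lem:top}
  The coefficient of $q^{n^2-j}$ in $N_n(t,q)$ is at most the coefficient of $w^j$ in
  \begin{gather} \label{eq:Pi}
    \Pi(w) = \prod_{k=1}^{\infty} \frac{1+tw^{2k-1}}{1-w^{2k}},
  \end{gather}
  with equality when $n$ is large compared with $j$.
  If $q \ge 1+c$, then $M_n-Z$ is tight under $\PP$.
\end{lem}

\begin{proof}
  For a Schr\"oder path we have $g_0=0$, and \eqref{eq:area} gives
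  \begin{gather*}
    n^2 - X = \sum_{k=0}^{n-1} \bigl( 2k\,g_{n-k} + (2k+1)(1-u_{n-k}) \bigr).
  \end{gather*}
  The variable $g_n$ is determined by the others, which proves the upper bound.
  If the sum equals $j$ and $n$ is large, the conditions $a_i \ge 0$ hold automatically.
  Finally, $\PP(n^2-X=j)$ is at most the $j$-th term of the convergent series $\Pi(1/q)$.
\end{proof}

The next lemma is the standard analysis of a moving pole \cite{Ben}.
We include the proof because uniformity is needed as $q \to 0$.

\begin{lem} \label{lem:small}
  There is $\alpha>0$ such that $c_n(m)/c_n(0) \sim (\alpha n)^m/m!$ for each fixed $m$.
  Suppose that $p=q^d$ tends to some $p_* \in [0,1)$.
  If $np$ is bounded,  then $Z$ is tight.
  If $np \to \infty$, the sequence $(n,q)$ is regular with $s^2=np$.
\end{lem}

\begin{proof}
  Let $C_n(p) = \sum_m c_n(m)p^m$ and $F(w,p) = \sum_n C_n(p)w^n$.
  Cutting a path at its returns to the axis gives $F=1/(1-G)$, where
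  \begin{gather*}
    G(w,p) = \begin{cases} tw + pwF(p^2w,p) & \text{if $t>0$,} \\ wF(pw,p) & \text{if $t=0$} \end{cases}
  \end{gather*}
  counts irreducible paths.

  For $0 \le p<1$, let $\rho(p)$ be the radius of convergence of $F$.
  The radius of $G$ is strictly larger, so $G(\rho(p),p)=1$.
  The function $\rho$ is continuous on $(0,1)$, since $\log\rho$ is concave in $\log p$, and it is at least $\rho(1)>0$.
  Hence $G$ is analytic for $|w|<(1+c)\rho(p_*)$ and complex $p$ near $p_*$.
  The series $G$ has nonnegative coefficients and a positive linear term in $w$.
  Thus $\rho(p_*)$ is the only zero of $1-G(\cdot,p_*)$ in $|w| \le \rho(p_*)$, and it is simple.
  By Rouch\'e's theorem and Cauchy's formula,
  \begin{gather} \label{eq:pole}
    C_n(p) = A(p)\, e^{n\psi(p)} \bigl( 1+O(e^{-cn}) \bigr)
  \end{gather}
  uniformly for complex $p$ near $p_*$.
  Here $A \ne 0$ and $\psi=-\log\rho$ are analytic.

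  Suppose that $p_*=0$.
  Then $\alpha=\psi'(0)$ equals $1/t$ for $t>0$, and $1$ for $t=0$.
  By \eqref{eq:pole}, $C_n(\zeta/n)/C_n(0) \to e^{\alpha\zeta}$ locally uniformly.
  This proves the first two claims.

  Now let $np \to \infty$.
  The quantity $v(p)=(p\,\partial_p)^2\psi$ is of order $p$.
  For $p_*=0$ this holds because $\alpha>0$.
  For $p_*>0$, give an irreducible path the probability $\rho(p)^{\mathrm{length}}$ times its weight.
  Then $v(p)$ is a positive multiple of the variance of $Z-\kappa\cdot\mathrm{length}$ for some constant $\kappa$.
  It is positive because two irreducible paths of equal length can have values of $Z$ differing by $1$.

  Expanding $\psi(pe^{\ii\theta})$ in \eqref{eq:pole} gives a Gaussian limit on the scale $\sqrt{np}$.
  It also gives $|\EE\, e^{\ii\theta Z}| \le Ce^{-cnp\theta^2}$ for small $\theta$.
  If $p_*=0$, the same bound holds for all $|\theta| \le \pi$, because
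  \begin{gather*}
    \mathrm{Re}\,\psi(pe^{\ii\theta}) - \psi(p) = -\alpha p(1-\cos\theta) + O(p^2\theta^2).
  \end{gather*}
  If $p_*>0$ and $\theta$ is bounded away from $0$, the same two irreducible paths show that
  $|G(w,pe^{\ii\theta})| \le 1-c$ for $|w| \le (1+c)\rho(p)$.
  Hence $|\EE\, e^{\ii\theta Z}| \le Ce^{-cn}$ there, and (R2) follows.
\end{proof}

\section{Decay of the characteristic function}
\label{sec:fourier}

In Sections \ref{sec:fourier} and \ref{sec:limits}, we assume that $\eps \to 0$.
After passing to a subsequence, we are in one of four cases.
To each we attach a correlation length $L$ and an active length $\ell$:
\begin{gather*}
  \begin{array}{clcc}
    \text{case} & \text{condition} & L & \ell \\ \hline
    \text{(A)} & \eps n^{3/2} \to -\infty & \lfloor |\eps|^{-2/3} \rfloor & n \\
    \text{(B)} & \eps n^{3/2} \to \gamma \in \mathbb{R} & n & n \\
    \text{(C)} & \eps n^{3/2} \to +\infty, \ \eps n \text{ bounded} & n & n \\
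    \text{(D)} & \eps n \to +\infty & \lfloor 1/\eps \rfloor & \lfloor 1/\eps \rfloor
  \end{array}
\end{gather*}
In every case we put
\begin{gather}
  s = L\sqrt{\ell}.
\end{gather}
The main statement of Section \ref{sec:fourier} is the following.

\begin{thm} \label{thm:fourier}
  Property (R2) holds in each of the cases (A)--(D).
\end{thm}

We first estimate the characteristic function of a single bridge, and then show that the path contains many suitable bridges.

\subsection{A single bridge}

\begin{lem} \label{lem:block}
  For every $\Lambda>1$ there are $R,\eta,c>0$ with the following property.
  Consider a bridge of length $b \ge R$ with floor $0$ such that
  \begin{gather*}
    -b^{-3/2} \le \eps \le \eta/b, \qquad
    -\Lambda \le \frac{y'-y}{b} \le 1-\frac1\Lambda, \qquad
    y,y' \ge R\sqrt b.
  \end{gather*}
  Then the characteristic function $\varphi$ of its area satisfies
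  \begin{gather} \label{eq:block}
    |\varphi(\theta)| \le \exp\bigl( -c\min(1,b^3\theta^2) \bigr) \qquad \text{for $|\theta| \le \pi/d$.}
  \end{gather}
\end{lem}

\begin{proof}
  First remove the floor.
  The parameters $x_l$ differ from each other by factors at most $e^{2|\eps|b}$,
  and the average of the $\mu(x_l)$ is $(y'-y)/b$.
  For small $\eta$ and large $R$, they therefore lie in a compact subset of $(0,1)$ that depends only on $\Lambda$.

  The unconditioned mean of $a_l$ is concave in $l$ if $\eps \ge 0$.
  Otherwise it is within $C|\eps|b^2 \le C\sqrt b$ of a linear function.
  By Lemma \ref{lem:cond}(i) and Kolmogorov's inequality on each half,
  the floor is violated with probability at most $1/10$ when $R$ is large.

  Let $\varphi_0$ be the characteristic function without floor, and let $\|\cdot\|$ denote the distance to $2\pi\mathbb{Z}$.
  Fourier inversion in the sum of the steps, together with Lemma \ref{lem:cond}, gives
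  \begin{gather*}
    |\varphi_0(\theta)| \le C\sqrt b \int_{-\pi}^{\pi} e^{-cQ(\omega)}\, d\omega, \\
    Q(\omega) = \sum_{k=0}^{b-1} \|\omega+2k\theta\|^2 + \mathbf{1}_{t>0} \sum_{k=0}^{b-1} \|\omega+(2k+1)\theta\|^2.
  \end{gather*}
  H\"older's inequality shows that $\int e^{-cQ/2} \le C/\sqrt b$.

  For $|\theta| \le \pi/2$, choose $j \le b/2$ with $\|2j\theta\| \ge c\min(1,b|\theta|)$,
  and pair the terms $k$ and $k+j$ of the first sum.
  For $\pi/2<|\theta| \le \pi$, which occurs only if $t>0$, pair the $k$-th terms of the two sums.
  In both cases $Q \ge c\min(b,b^3\theta^2)$.
  Therefore
  \begin{gather*}
    |\varphi_0(\theta)| \le C\exp\bigl(-c\min(b,b^3\theta^2)\bigr).
  \end{gather*}
  For $R$ large and $|\theta| \ge Rb^{-3/2}$ this is at most $1/4$.
  Restoring the floor gives $|\varphi(\theta)| \le (1/4+1/10)/(9/10)<1/2$.

  For smaller $|\theta|$, we iterate the general inequality $1-|\varphi(2\theta)|^2 \le 4(1-|\varphi(\theta)|^2)$.
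  It gives $1-|\varphi(\theta)|^2 \ge cb^3\theta^2$.
\end{proof}

\subsection{A window of nearly independent steps}

We record the size of the parameter $x$ in \eqref{eq:xi}.
The condition on the mean reads $\sum x_i/(1-x_i) = \sum \Pr(u_i=1)$, and the right side is of order $n$.
In case (C) it forces all $x_i$ to stay in a compact subset of $(0,1)$.
In case (D) it forces $x \to 1$, since the left side is $O(L)$ when $x \le 1-c$.

\begin{lem} \label{lem:wall}
  In case (D), a free path with law $\FF$ is a Schr\"oder path with probability tending to $1$.
\end{lem}

\begin{proof}
  The measure $\FF$ is invariant under reflection in the vertical line through $(n,0)$.
  If a path has a vertex below the axis with abscissa at most $n$, then $a_i<0$ for some $i \le n/2+1$.
  So it suffices to bound the probability of this event.

  It involves only the steps of index at most $n/2$, for which $x_i \le \lambda^2$ with $\lambda=e^{-\eps n/2} \to 0$.
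  By Lemma \ref{lem:cond}(i), we may treat these steps as independent.
  Then $\EE\lambda^{\delta_0} \le 2$, and $\EE\lambda^{\delta_i} \le C\lambda$ for the others.
  Markov's inequality bounds the probability by $\sum_{i \ge 1} 2\lambda(C\lambda)^{i-1}$, which tends to $0$.
\end{proof}

\begin{lem} \label{lem:window}
  In each case there is an interval $W$ of at least $\ell/5$ indices with the following property.
  The law of $(u_i,g_i)_{i \in W}$ under $\PP$ has density at most $e^{o(\ell)}$
  with respect to a product of laws $\nu_{x_i}$, where the $x_i$ lie in a fixed compact subset of $(0,1)$.
\end{lem}

\begin{proof}
  In cases (A) and (B), take $W=\{1,\ldots,n\}$ and compare with the centered walk.
  The density is $e^{\eps X}$, restricted to Schr\"oder paths and divided by its expectation.
  The numerator is at most $e^{C\sqrt n}$.
  For the denominator, keep only the paths with $a_i=0$ at prescribed indices spaced between $L$ and $2L$ apart.
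  By Lemma \ref{lem:ip}, this gives at least $(cL^{-3/2})^{n/L}=e^{-o(n)}$.

  In cases (C) and (D), take $W=\{i : L/4 \le n-i \le L/2\}$.
  The $x_i$ with $i \in W$ lie in a compact subset of $(0,1)$,
  and under $\FF$ the density is bounded by Lemma \ref{lem:cond}(i).
  It remains to divide by the $\FF$-probability of a Schr\"oder path.
  In case (D) this tends to $1$.
  In case (C) it is at least its value for $\eps=0$, by Lemma \ref{lem:mono}, and that value is of order $1/n$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:fourier}}

It suffices to bound the characteristic function of $X$ for $0<|\theta| \le \pi/d$.
Choose $\Lambda$ so that the means $\mu(x_i)$ in Lemma \ref{lem:window} lie in $[1-\Lambda,\,1-2/\Lambda]$.
Take $R$ and $\eta$ from Lemma \ref{lem:block}, and put
\begin{gather*}
  b = \Bigl\lfloor \min\bigl( \eta' L,\ \max(b_0,|\theta|^{-2/3}) \bigr) \Bigr\rfloor.
\end{gather*}
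Here $b_0 \ge R$ is a large integer.
The constant $\eta'$ is small enough that $-b^{-3/2} \le \eps \le \eta/b$.
Place in $W$ disjoint triples of consecutive blocks of length $b$.
We can arrange that their number $r$ is of order $\ell/b$.

Call the middle block of a triple {\em high} if both of its end heights are at least $R\sqrt b$.
Condition on the heights at the ends of the triples, which makes the triples independent.
By Lemma \ref{lem:mono}, each triple dominates a bridge from $0$ to $0$ with floor $0$ and $\eps=-b^{-3/2}$.
By Lemma \ref{lem:ip}, its middle block is high with probability at least some $2c_1>0$, once $b_0$ is large.
The constant $c_1$ does not depend on $b_0$.
Hence at least $c_1r$ middle blocks are high, except with probability $e^{-cr}$.

Call a middle block {\em steep} if its slope lies outside $[-\Lambda,\,1-1/\Lambda]$.
Under the product law of Lemma \ref{lem:window}, this has probability at most $e^{-cb}$.
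The $\PP$-probability that at least $c_1r/2$ middle blocks are steep is therefore at most
\begin{gather*}
  e^{o(\ell)}\, 2^r e^{-cc_1br/2} \le e^{-c\ell},
\end{gather*}
again when $b_0$ is large.

Now condition on the end heights of all the blocks.
The areas of the blocks become independent of each other and of the rest of the path.
Lemma \ref{lem:block} applies to every middle block that is high and not steep.
Thus
\begin{gather} \label{eq:total}
  |\EE\, e^{\ii\theta X}| \le C\exp\bigl( -cr\min(1,b^3\theta^2) \bigr).
\end{gather}
If $|\theta| \le L^{-3/2}$, then $b$ is of order $L$,
and $r\min(1,b^3\theta^2)$ is of order $\ell L^2\theta^2=(s\theta)^2$.
Otherwise $b$ is of order $|\theta|^{-2/3}$.
That quantity is then of order $\ell|\theta|^{2/3}$, which is at least $(s|\theta|)^{2/3}$ because $L \le \ell$.
In both ranges \eqref{eq:total} implies (R2).
\qed

\section{Limit laws of the area}
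\label{sec:limits}

In Section \ref{sec:limits}, we establish the other half of regularity.

\begin{thm} \label{thm:limits}
  In each of the cases (A)--(D), property (R1) holds along a subsequence, with $s=L\sqrt\ell$.
  The limit is Gaussian in cases (A), (C) and (D).
\end{thm}

\subsection{Case (A): the path hovers above the wall}

This is the regime of the Ferrari--Spohn diffusion.
Mixing on the scale $L$ is familiar from the work of Ioffe, Shlosman and Velenik \cite{ISV},
and we give a direct proof of what is needed.

We use the central limit theorem of Cox and Grimmett \cite{CG}.
Let $Y_1,\ldots,Y_r$, $r \to \infty$, be the rows of an array of associated variables,
with variances bounded below and third absolute moments bounded above.
Suppose that $\sum_{k:|k-j| \ge D}\mathrm{Cov}(Y_j,Y_k) \le \omega(D)$ for all rows and all $j$,
where $\omega$ is finite and tends to $0$.
Then the standardized row sums converge to the standard Gaussian law.

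Let $T$ be a large constant.
Since $n/L \to \infty$, we can choose indices $1=i_0<i_1<\cdots<i_r=n+1$ with spacings $(1+o(1))TL$.
Let $Y_j$ be $L^{-3/2}$ times the area of the block from $i_{j-1}$ to $i_j$.
These variables are associated, and $X=L^{3/2}\sum Y_j$.
Put $V_j=\exp(a_{i_j}/\sqrt L)$.

\begin{lem} \label{lem:lyap}
  For a suitable $T$, all large $n$ and all $j<k<j'$,
  \begin{gather} \label{eq:lyap}
    \EE\bigl[ V_k \bigm| a_{i_j}, a_{i_{j'}} \bigr] \le C + 2^{-(k-j)}V_j + 2^{-(j'-k)}V_{j'}.
  \end{gather}
\end{lem}

\begin{proof}
  Consider a Brownian bridge of variance $\sigma^2$ on $[-T,T]$ from $0$ to $0$, reweighted by $\exp(-2\int B)$.
  Its midpoint is Gaussian, with mean $-\sigma^2T^2$ and variance $\sigma^2T/2$.
  Fix $T$ so that $\EE\, e^{B(0)}<1/8$.
  This inequality persists when we condition on $B>-H$ for a large constant $H$.

  Let $y$ be the maximum of $a_{i_{k-1}}$, $a_{i_{k+1}}$ and $\lceil H\sqrt L\,\rceil$.
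  In the bridge from $i_{k-1}$ to $i_{k+1}$, raise both ends to $y$ and raise the floor to $y-\lceil H\sqrt L\,\rceil$.
  After a vertical shift, the resulting bridge does not depend on $y$.
  Lemmas \ref{lem:mono} and \ref{lem:ip} then give
  \begin{gather*}
    \EE\bigl[ V_k \bigm| a_{i_{k-1}}, a_{i_{k+1}} \bigr] \le \tfrac14\, e^{y/\sqrt L}
    \le \tfrac14 (V_{k-1}+V_{k+1}) + C_0.
  \end{gather*}
  The conditional expectations in \eqref{eq:lyap} therefore satisfy $v_k \le \frac14(v_{k-1}+v_{k+1})+C_0$.
  The right side of \eqref{eq:lyap}, with $C=2C_0$, satisfies the reverse inequality and is larger at $k=j$ and $k=j'$.
  The maximum principle finishes the proof.
\end{proof}

Taking $j=0$ and $j'=r$ shows that $\EE V_k \le C$.
Given its end heights, a block is dominated by their maximum plus an excursion with $\eps=0$.
Hence $\EE Y_j^4 \le C$, by Lemma \ref{lem:ip}.
With probability at least $1/2$, both end heights of a block are at most $C\sqrt L$.
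By Lemma \ref{lem:ip} and compactness, the conditional variance of $Y_j$ is then bounded below.
So $\mathrm{Var}\,Y_j \ge c$.

It remains to bound the covariances.
Take an independent copy of the path, marked by primes.
Say that the two paths {\em meet} at $i$ if
\begin{gather*}
  \max(a_{i+1},a'_{i+1}) \le \min(b_i,b'_i).
\end{gather*}
This happens whenever $a_i>a'_i$ and $a_{i+1} \le a'_{i+1}$.
Exchanging all the heights of index larger than $i$ then gives another pair of Schr\"oder paths of the same total weight.

Let $D=k-j$ be large.
Exchange at the first meeting between the blocks $j$ and $k$.
This is a measure-preserving involution, which changes the sign of $Y_k-Y'_k$ and fixes $Y_j-Y'_j$.
Therefore
\begin{gather} \label{eq:cov}
  \mathrm{Cov}(Y_j,Y_k) = \tfrac12\, \EE\bigl[ (Y_j-Y'_j)(Y_k-Y'_k) \bigr] \le C \Pr(\text{no such meeting})^{1/2}.
\end{gather}

Between the blocks $j$ and $k$, form at least $cD/\log D$ groups of $\lceil 40\log D \rceil$ consecutive blocks.
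Except with probability $CD^{-9}$, all the variables $V$ and $V'$ at the ends of the groups are at most $D^{10}$.
Condition on such end heights, so that the groups are independent.
By \eqref{eq:lyap}, with probability at least $1/2$, the four end heights of a central block of a group are at most $C\sqrt L$.
By Lemma \ref{lem:ip} and compactness, the two paths then change order inside that block with probability at least $c$,
and so they meet.

The probability in \eqref{eq:cov} is thus at most $CD^{-9}+e^{-cD/\log D}$, and $\mathrm{Cov}(Y_j,Y_k) \le CD^{-4}$.
The theorem of Cox and Grimmett applies.
The variance of $X$ is of order $rL^3$, which is the order of $s^2$.

\subsection{Case (B): the Brownian excursion}

By Lemma \ref{lem:ip}, $X/n^{3/2}$ converges to $2\sigma$ times the area of the standard Brownian excursion,
reweighted by an exponential of that area.
It suffices to show that the density $f_0$ of the excursion area has the form
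\begin{gather} \label{eq:airy}
  f_0(y) = e^{-6y^2} h(y), \qquad \text{$h$ log-concave.}
\end{gather}

Write a standard Brownian bridge as $B(\tau) = 6\tau(1-\tau)Y + B^{\perp}(\tau)$, where $Y=\int_0^1 B$.
Then $Y$ is Gaussian with variance $1/12$, and it is independent of the Gaussian process $B^\perp$.
Given $\min B \ge -\eta$, the density of $Y$ is proportional to
\begin{gather*}
  e^{-6y^2} \Pr\bigl( 6\tau(1-\tau)y + B^\perp(\tau) \ge -\eta \text{ for all } \tau \bigr).
\end{gather*}
The constraint is convex in $(y,B^\perp)$.
By Pr\'ekopa's theorem \cite{Pre}, applied to finitely many times $\tau$ and passed to the limit,
the second factor is log-concave in $y$.

As $\eta \downarrow 0$, the conditioned bridge converges to the excursion \cite{DIM}.
Weak convergence of log-concave densities implies pointwise convergence in the interior of the limiting support.
This proves \eqref{eq:airy}, and hence $(\log f_0)'' \le -12$ wherever $f_0>0$.

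\subsection{Case (C): the wall acts only near the ends}

We first work under $\FF$.
For the independent steps, let $S=\sum\delta_i$, and let $Y$ be the right side of \eqref{eq:area} minus its mean.
All $x_i$ lie in a compact subset of $(0,1)$.
By Lyapunov's theorem, $(S/\sqrt n,\,Y/n^{3/2})$ converges along a subsequence to a nondegenerate Gaussian vector.
Moreover,
\begin{gather*}
  \EE\bigl[ e^{\ii\theta Y/n^{3/2}} \bigm| S=0 \bigr]
  = \frac{\int \EE\, e^{\ii\theta Y/n^{3/2} + \ii\omega S/\sqrt n}\, d\omega}{\int \EE\, e^{\ii\omega S/\sqrt n}\, d\omega},
\end{gather*}
where the integrals run over $|\omega| \le \pi\sqrt n$.
For fixed $\theta$, both integrands are bounded by $Ce^{-c\omega^2}$.
So $X$ has a nondegenerate Gaussian limit under $\FF$ on the scale $n^{3/2}$.

The unconditioned means $\bar a_i$ of the heights have second differences at most $-c\eps$.
Hence
\begin{gather*}
  \bar a_i \ge c\,\eps\,(i-1)(n+1-i) - C.
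\end{gather*}
Apply Lemma \ref{lem:cond}(i) and Kolmogorov's inequality to each half of the path.
For $0<\eta \le 1/2$, the maximum of $|a_i-\bar a_i|$ over the indices within $\eta n$ of an end is $O(\sqrt{\eta n})$ in probability,
uniformly in $\eta$.
At the other indices, $\bar a_i \ge c\eta\eps n^2 - C$, which is much larger than $\sqrt n$.
There are therefore integers $y=o(\sqrt n)$ such that $\FF(\min a_i \ge -y) \to 1$.

By Lemma \ref{lem:mono}, $\PP$ dominates $\FF$.
It is in turn dominated by $\FF(\,\cdot \mid \min a_i \ge -y)$ shifted up by $y$.
The shift changes the area by $2ny=o(s)$.
Thus $X$ has the same Gaussian limit under $\PP$.

\subsection{Case (D): the wall plays no role}

By Lemma \ref{lem:wall}, we may work under $\FF$.
Index the steps by $k=n-i$.
The variance $v_k$ of the $k$-th step is of order $x_k/(1-x_k)^2$, where now $x_k=xe^{-2\eps k}$ and $x \to 1$.
For every small $\eta>0$, the steps with $\eta L \le k \le L$ have total variance at least $cL/\eta$ when $n$ is large.
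So $V=\sum v_k$ satisfies $V/L \to \infty$.

Fix $\eta$.
The steps with $k>\eta L$ have total variance $O(L)=o(V)$.
By Lemma \ref{lem:cond}(ii), the conditioning has no effect on them in the limit.
Their contribution to \eqref{eq:area} has variance $(w_\eta+o(1))L^3$,
and the sum of the third absolute central moments of its terms is $O(L^4)$.
It is therefore asymptotically Gaussian.
Since $k^2v_k \le CL^2e^{-ck/L}$, the constants $w_\eta$ increase to a finite positive limit $w$ as $\eta \downarrow 0$.

The step $k=0$ contributes at most $1$ to \eqref{eq:area}.
Split the steps with $1 \le k \le \eta L$ into two classes according to the parity of $k$.
Since $v_{k-1} \ge cv_k$, Lemma \ref{lem:cond}(i) applies to each class.
The conditional second moment of their centered contribution is thus at most
\begin{gather*}
  C\sum_{k \le \eta L}(k^2v_k+1) \le C\eta L^3.
\end{gather*}
Letting $\eta \downarrow 0$ shows that $X$, centered and divided by $s=L^{3/2}$, converges to a Gaussian of variance $w$.
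This completes the proof of Theorem \ref{thm:limits}.
\qed

\section{Proof of the main theorem}
\label{sec:proof}

In Section \ref{sec:proof}, we put the regimes together.

\begin{proof}[Proof of Theorem \ref{thm:main}]
  Suppose that the theorem is false.
  Then there is a sequence of pairs $(n,m)$, with $m \ge 1$ and $M_n-m \to \infty$, for which \eqref{eq:lc} fails.
  Necessarily $n \to \infty$.
  For fixed $m$, Lemma \ref{lem:small} gives
  \begin{gather*}
    \frac{c_n(m)^2}{c_n(m-1)\,c_n(m+1)} \to \frac{m+1}{m} > 1.
  \end{gather*}
  Hence $m \to \infty$ as well.

  The probability $\PP(Z \le m)$ is continuous in $q$, and it passes from $1$ to $0$ as $q$ goes from $0$ to $\infty$.
  Choose $q$ so that it equals $1/2$, and pass to a subsequence on which $q \to q_* \in [0,\infty]$.

  If $q_*>1$, then $M_n-m$ is bounded by Lemma \ref{lem:top}, which is excluded.
  If $q_*<1$, then $nq^d \to \infty$ because $m \to \infty$, and the sequence is regular by Lemma \ref{lem:small}.
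  If $q_*=1$, a subsequence is regular by Theorems \ref{thm:fourier} and \ref{thm:limits}.
  In the last two cases, Lemma \ref{lem:crit} shows that \eqref{eq:lc} holds for large $n$ along the subsequence.
  This is a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
  By Lemma \ref{lem:top}, any fixed number of the top coefficients is given by \eqref{eq:Pi} when $n$ is large.
  For $t=0$ this means that $c_n(M_n-j)$ is the partition number $p(j)$, which is nondecreasing in $j$.
  For $t=1$, the series $\Pi(w)$ is $1/(1-w)$ times a series with nonnegative coefficients,
  so its coefficients are nondecreasing as well.

  In both cases $c_n(m)$ is nonincreasing for $m \ge M_n-K-1$.
  By Theorem \ref{thm:main}, the ratios $c_n(m+1)/c_n(m)$ decrease for $0 \le m \le M_n-K-1$.
  Hence the sequence is unimodal.

  The partition numbers are log-concave at every $j>25$ \cite{Nic,DP},
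  whereas $p(25)^2=1958^2<1575\cdot2436=p(24)p(26)$.
  Together with Theorem \ref{thm:main}, this gives the rest of (i).

  For $t>0$ we have $\Pi(w)=1+tw+w^2+2tw^3+\cdots$.
  The coefficients have a strict local minimum at $w$ if $t<1$, and at $w^2$ if $t>1$.
  This completes (ii).
\end{proof}

\section{Concluding remarks}
\label{sec:remarks}

We have shown that the coefficients of the $q$-Narayana polynomials are strictly log-concave
outside a bounded range at the top (Theorem \ref{thm:main}).
In that range they agree, for large $n$, with the coefficients of the product \eqref{eq:Pi}.
Thus the product alone decides whether a $q$-Narayana polynomial of large order is unimodal (Corollary \ref{cor:main}).

Two questions remain.
First, our argument proceeds by compactness and gives no numerical threshold.
A proof of Stanton's conjecture for every $n$ along these lines would require effective versions of
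Theorems \ref{thm:fourier} and \ref{thm:limits}, followed by a finite computation.

Second, the larger determinants of \cite{Kam} count several non-intersecting Schr\"oder paths,
or equivalently the domino tilings of general truncated Aztec diamonds.
Lemmas \ref{lem:mono} and \ref{lem:crit} do not depend on the number of paths.
The estimates of Sections \ref{sec:fourier} and \ref{sec:limits} have been proved here for a single path only.
It would be interesting to know whether the rank numbers of all these regions are log-concave away from their two ends.

\end{document}
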